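# Phase transitions in random graphs from sparse classes: a continuum of critical exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A$ be a class of graphs that contains a triangle and is closed under subgraphs, subdivisions, disjoint unions and the addition of bridges. Let $A(n,m)$ be a uniformly random graph from $\mathcal A$ with vertex set $[n]$ and $m$ edges. Random planar graphs have a second phase transition at $m=n+O(n^{3/5})$, and Kang, Moßhammer and Sprüssel asked which other classes share this phenomenon. We characterise the classes $\mathcal A$ in which it occurs. We then show that its critical exponent is determined by the exponent $\theta$, when it exists, for which $\mathcal A$ contains the $r$-subdivisions of all subcubic graphs up to order $r^{\theta+o(1)}$. The critical window has width $n^{(3+\theta)/(5+\theta)+o(1)}$, and every exponent in $[3/5,1)$ occurs. For $\theta>0$ there is also a third transition, at which the growth rate of the giant component halves. For natural classes the results are sharp up to constant factors. For example, the three transitions of random 1-planar graphs take place at $n/2+O(n^{2/3})$, $n/2+\Theta(n^{3/4})$ and $n+O(n^{2/3})$ edges.

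## 1. Introduction and results

### 1.1. Background and motivation

Erdős and Rényi [8] discovered that the uniform random graph $G(n,m)$ acquires a giant component when $m$ passes $n/2$. Throughout, we write
$$m=\frac n2+s,$$
we denote the $i$-th largest component by $H_i$, and *whp* means with probability tending to one. Bollobás [3] and Łuczak [15] located the critical window at $s=O(n^{2/3})$ and proved that whp $|H_1|=(4+o(1))s$ for $n^{2/3}\ll s\ll n$. While $m=O(n)$, a linear number of vertices stay outside $H_1$.

Planarity changes this evolution. The following was shown by Kang and Łuczak [9] for the sphere, and corrected and extended by Kang, Moßhammer and Sprüssel [12].

**Theorem 1.1** ([9, 12]). *Consider a uniformly random graph with $n$ vertices and $m$ edges that embeds on a fixed orientable surface. If $n^{2/3}\ll s\le n/2$, then whp $|H_1|=(2+o(1))s$. If $m=n+t$ with $t=o(n)$, then in probability $n-|H_1|$ has order $|t|+n^{3/5}$ for $t\le0$, and order $(n/(t+n^{3/5}))^{3/2}$ for $0\le t\ll n/\log^{2/3}n$.*

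So there is a second phase transition at $m=n+O(n^{3/5})$, where the giant component absorbs almost all vertices. The motivating problem of [12] is to find the extent of this phenomenon.

**Question 1.2** ([12, Question 1.4]). *For which classes of graphs is there a second phase transition of this kind?*

The known examples all have the exponent $3/5$, and their analysis starts from the asymptotic enumeration of the cubic multigraphs in the class. No such enumeration is known even for 1-planar graphs, which can be drawn with at most one crossing per edge.

### 1.2. Main results

**Definition 1.3.** An isomorphism-closed class $\mathcal A$ of graphs is *flexible* if it contains a triangle and is closed under taking subgraphs, subdividing edges, taking disjoint unions, and adding an edge between two components.

We write $\mathcal A(n,m)$ for the set of graphs in $\mathcal A$ on $[n]$ with $m$ edges, and $A(n,m)$ for a uniformly random element. Our first result answers Question 1.2 for flexible classes.

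**Theorem 1.4.** *For a flexible class $\mathcal A$ the following are equivalent.*

(a) *For every $\mu>1$, we have $\mathbb P[G(n,\lfloor\mu n\rfloor)\in\mathcal A]=e^{-\omega(n)}$.*

(b) *For every $\alpha\in(1,2]$, whp $A(n,\lfloor\alpha n/2\rfloor)$ satisfies $|H_1|=(\alpha-1)n+o(n)$.*

(c) *Whp $A(n,n)$ satisfies $|H_1|=n-o(n)$.*

Condition (a) holds whenever $\mathcal A$ has at most $C^nn!$ graphs on $[n]$. It fails for the flexible class of 3-colourable graphs.

The critical behaviour depends on a structural parameter. For a multigraph $K$ and an integer $r\ge3$, let $K^{(r)}$ arise from $K$ by replacing every edge with a path of length $r$.

**Definition 1.5.** The *profile* of a flexible class $\mathcal A$ is
$$h(r)=\sup\{t:\ K^{(r)}\in\mathcal A\text{ for every multigraph $K$ of maximum degree at most 3 and order at most }t\}.$$
The class has *exponent* $\theta\in[0,\infty)$ if $h(r)=r^{\theta+o(1)}$ as $r\to\infty$. It is *tight* with exponent $\theta$ if there are $C$ and $\varepsilon\in(0,1]$ such that $h(r)\ge r^\theta/C$, and every multigraph $K$ with $j$ edges and $K^{(r)}\in\mathcal A$ has treewidth at most $Cj^{1-\varepsilon}r^{\theta\varepsilon}$.

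The profile is non-decreasing and at least $1$. Cubic expanders have linear treewidth, so a tight class has $h(r)=\Theta(r^\theta)$. Put
$$s_*=n^{\frac{2+\theta}{3+\theta}},\qquad w=n^{\frac{3+\theta}{5+\theta}}.$$
The *excess* $\operatorname{ex}(G)$ is the number of edges minus the number of vertices in those components of $G$ that contain a cycle.

**Theorem 1.6.** *Let $\mathcal A$ be a flexible class with exponent $\theta$. There are a constant $a$ and a function $\Xi=\Xi(n)=n^{o(1)}$, **constant if $\mathcal A$ is tight**, such that the following holds whp for $G=A(n,m)$. Here $X\approx Y$ means $Y/\Xi\le X\le\Xi Y$.*

(i) *If $n^{2/3}\ll s\ll s_*/\Xi$, then $|H_1|=(4+o(1))s$.*

(ii) *If $s\gg\Xi\max\{s_*,n^{2/3}\log^2n\}$ and $m\le n$, then $|H_1|=(2+o(1))s$,*
$$n-|H_1|\approx n-m+w,\qquad \operatorname{ex}(G)\approx s\,(n-m+w)^{-2/(3+\theta)}.$$

(iii) *If $n\le m\le n+n/(\Xi\log^an)$, then*
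$$n-|H_1|\approx\Big(\frac{n}{m-n+w}\Big)^{(3+\theta)/2},\qquad \operatorname{ex}(G)\approx m-n+w.$$

For $s\le O(n^{2/3})$, the graph $G(n,m)$ has excess zero, and hence lies in $\mathcal A$, with probability bounded away from zero (see [12, Lemma 3.1]). Its whp properties therefore pass to $A(n,m)$. Thus for $\theta>0$ there are three critical scales. The giant component is born at $s=O(n^{2/3})$, its order changes from $4s$ to $2s$ around $s_*$, and the last transition has window $w$. For planar graphs the first two scales coincide.

**Theorem 1.7.** *The following classes are flexible and tight.*

| Class | $\theta$ | $s_*$ | $w$ |
|---|---|---|---|
| Any flexible proper minor-closed class | $0$ | $n^{2/3}$ | $n^{3/5}$ |
| $q$-planar graphs, for fixed $q\ge1$ | $1$ | $n^{3/4}$ | $n^{2/3}$ |
| Subgraphs of contact graphs of ball packings in $\mathbb R^d$, $d\ge3$ | $d-1$ | $n^{(d+1)/(d+2)}$ | $n^{(d+2)/(d+4)}$ |

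*Moreover, every real $\theta\ge0$ is the exponent of a tight flexible class.*

For example, take a random 1-planar graph with $n+\zeta n^{2/3}$ edges, in the range of Theorem 1.6(ii) or (iii). Whp it has $\Theta(|\zeta|n^{2/3})$, $\Theta(n^{2/3})$ or $\Theta(\zeta^{-2}n^{2/3})$ vertices outside $H_1$, according as $\zeta\to-\infty$, $\zeta=O(1)$ or $\zeta\to\infty$. At a fixed average degree in $(1,2)$ its excess is $\Theta(n^{1/2})$, compared with $\Theta(n^{1/3})$ for planar graphs.

### 1.3. Proof techniques and outline

The exponents come from a simple balance. Suppose the excess is $l$. The paths between branch vertices of the core then typically have length about $L=\sqrt{s/l}$. One more unit of excess multiplies the number of cores by about $L^3h(L)$. It also creates one more tree component, which costs a factor of about $n-m+l$. Equilibrium therefore requires
$$L^3h(L)\approx n-m+l.$$

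To prove this without enumerating $\mathcal A$, we first show that a small profile forces small separators. Separators give an encoding of cores whose length matches an explicit construction. The resulting estimates have errors exponential in $l$, which is too coarse when $m>n$. We overcome this by cutting small pieces out of cores and pasting small pieces into them, so that the error is only exponential in the size of the piece.

Sections 2 and 3 set up the counting. Sections 4 and 5 state our results on cores and on the internal structure of $A(n,m)$. The main results are proved in Section 6 and the auxiliary results in Section 7. Section 8 contains open problems.

### 1.4. Related work

The closest results are [9, 12]. Their method extends to classes with planar-like enumeration of cubic multigraphs, see [12, Remark 8.6] and [11]. Kang and Missethan [10] treated the first transition for outerplanar graphs by comparing numbers of cores directly. From these papers we take the decomposition into a core and trees and the search for dominant terms. The switching in Lemma 5.2 is a variant of one in [12]. Random forests were studied by Łuczak and Pittel [17].

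The proof of Lemma 4.1 adapts the argument of Plotkin, Rao and Smith [20], in the form used for sparse minors in [14, Section 8.1]. See [7] for the general relation between separators and shallow minors. It is known that excluded minors and small separators give exponential bounds on the size of a class [6, 19] and short encodings [2]. Lemma 4.2 builds on that idea, but must identify the base of the exponential as a function of the path length. Our routing in $\mathbb Z^d$ is a version of the construction of Kolmogorov and Barzdin [13].

## 2. Preliminaries

### 2.1. Asymptotic notation

We assume that $n$ is large and $m\le2n$. The letter $C$ denotes a positive constant that depends only on $\mathcal A$ and may change between occurrences. We write $x\preceq y$ if $x\le n^Cy$. As usual, $X=O_p(\Delta)$ means that $X/\Delta$ is bounded in probability.

### 2.2. Cores and states

A *core* is a graph of minimum degree at least two, and the core of $G$ is its largest such subgraph. Unlike [12], we retain the cycles of unicyclic components. A graph lies in a flexible class if and only if its core does. The *cyclic part* of $G$ is the union of the components that contain a cycle.

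The *state* of $G\in\mathcal A(n,m)$ is $(k,l,N)$, where $k$ is the order of the core, $l=\operatorname{ex}(G)$, and $N$ is the order of the cyclic part. The number of tree components is then
$$\kappa=n-m+l.$$
We put $N_l=n-2\kappa=2s-2l$.

Let $k!\,c(k,l)$ be the number of cores in $\mathcal A(k,k+l)$, and let $k!\,c^\circ(k,l)$ count the connected ones. Then $c(k,l)=\sum_\Gamma1/|\mathrm{Aut}\,\Gamma|$, summed over isomorphism types. Also $c(k,0)\le1$, since a 2-regular graph can be oriented to give a permutation.

### 2.3. Useful bounds

Let $\pi(k,N)=\prod_{i=0}^{k-1}(1-i/N)$. For $2\le k\le N$,
$$e^{-k^2/N}\le\pi(k,N)\le e^{-k^2/(4N)}.\tag{2.1}$$
Differentiating $\log\pi$ in $N$ shows that, for $N'\ge N$,
$$\exp\Big(\frac{k^2(N'-N)}{4N'^2}\Big)\le\frac{\pi(k,N')}{\pi(k,N)}\le\exp\Big(\frac{k^2(N'-N)}{N^2}\Big),\tag{2.2}$$
where the upper bound requires $k\le N/2$.

We use two known facts about the Erdős–Rényi graph.

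**Theorem 2.1.** *Let $n^{2/3}\ll s\ll n$.*

(i) ([15, 16]) *Whp $G(n,m)$ has exactly one component of positive excess. This component has excess $\Theta(s^3/n^2)$, and its core has order $\Theta(s^2/n)$.*

(ii) ([4]) *For fixed $\delta>0$ and $p=(1+2s/n)/n$, the binomial random graph $G(n,p)$ satisfies $\mathbb P\big[\,||H_1|-4s|>\delta s\,\big]\le\exp(-\Omega(s^3/n^2))$.*

Part (ii) also holds for $G(n,m)$. Indeed, $|H_1|$ is monotone, and for fixed $\delta'>0$ we can sandwich $G(n,m)$ between the binomial graphs with parameters $(1\pm\delta')s$, with failure probability $\exp(-\Omega(s^2/n))$.

## 3. Proof strategy

From now on $\mathcal A$ is flexible.

### 3.1. Decomposition and construction

Let $e^uu!\,f(u,\kappa)$ be the number of forests on $[u]$ with $\kappa$ trees. The *weight* of a state is
$$W(k,l,N)=c(k,l)\,\pi(k,N)\,f(n-N,\kappa),$$
and $Z$ denotes the sum of all weights.

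To construct a graph we choose its core, attach rooted trees in one of $kN^{N-k-1}$ ways, and add a forest. For $k\ge3$, the number of graphs with state $(k,l,N)$ is therefore
$$n!\,e^n\,W(k,l,N)\cdot\frac kN\,\frac{N^Ne^{-N}}{N!}.\tag{3.1}$$
The factor after the dot lies between $n^{-2}$ and $1$. For forests, whose state is $(0,0,0)$, it is replaced by $1$. Hence a state has probability $W/Z$, up to polynomial factors.

### 3.2. The tree components

Let $X_1,X_2,\dots$ be independent with $\mathbb P[X_i=x]=2x^{x-2}e^{-x}/x!$ for $x\ge1$, and let $S_\kappa=X_1+\dots+X_\kappa$. Then $\mathbb EX_i=2$, and Cayley's formula gives
$$f(u,\kappa)=\frac{\mathbb P[S_\kappa=u]}{2^\kappa\kappa!}.\tag{3.2}$$
Given the state, the orders of the trees, listed randomly, are distributed as $X_1,\dots,X_\kappa$ conditioned on $S_\kappa=n-N$.

**Lemma 3.1.**

(i) *For $\kappa\ge1$ and $y\ge0$, we have $\mathbb P[S_\kappa=2\kappa]\ge\kappa^{-2/3}/C$ and $\mathbb P[S_\kappa\le2\kappa-y]\le\exp(-y^3/(54\kappa^2))$.*

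(ii) *For $\kappa\ge2$, we have $f(u,\kappa-1)\ge(\kappa-1)f(u,\kappa)$.*

(iii) *For $\kappa\ge0$ and $j\ge1$, we have $f(u+j,\kappa+j)\ge(e(\kappa+j))^{-j}f(u,\kappa)$.*

### 3.3. Analysing the sum

A set of states is *negligible* if $W\le n^{-\omega(1)}Z$ uniformly on it. There are $O(n^3)$ states, so this is equivalent to having probability $n^{-\omega(1)}$.

By (2.2), (3.2) and Lemma 3.1(i),
$$W(k,l,N)\preceq W(k,l,N_l)\quad\text{for }3\le k\le N\le N_l,\qquad W(0,0,0)\preceq W(3,0,2s)\quad\text{for }2s\ge 3.\tag{3.3}$$
Consequently, to exclude values of $(k,l)$ with $l\le s/2$, it suffices to consider states with $N\ge s$. Forests need no separate treatment, because our arguments will exclude the state $(3,0,2s)$.

## 4. Separators and cores

The results of this section are proved in Section 7.

### 4.1. Separators

A *balanced separator* of a multigraph $K$ is a vertex set $S$ such that every component of $K-S$ is incident with at most half of the edges of $K$.

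**Lemma 4.1.** *Let $\mathcal A$ have exponent $\theta$. There are $\varepsilon\in(0,1]$ and a function $2\le\Lambda=\Lambda(n)=n^{o(1)}$, constant if $\mathcal A$ is tight, such that for all integers $3\le r\le n^2$:*

(i) *$h(r)\ge r^\theta/\Lambda$;*

(ii) *every multigraph $K$ with $1\le j\le n^2$ edges and $K^{(r)}\in\mathcal A$ has a balanced separator of size at most $j(\Lambda r^\theta/j)^\varepsilon+j/\log^2n$.*

Whenever $\mathcal A$ has an exponent, we fix such $\varepsilon$ and $\Lambda$. Since $\Lambda\ge2$, constant factors can be absorbed into $\Lambda^C$.

### 4.2. The number of cores

**Lemma 4.2.** *Let $1\le k,l\le10n$, and let $r$ be an integer with $\max\{3,1+k/l\}\le r\le n^2$. Then $c(k,l)\le(Cr^3l)^l$. If $\mathcal A$ has exponent $\theta$, then also $c(k,l)\le(C\Lambda r^{3+\theta})^l$.*

**Lemma 4.3.** *For all integers $l\ge1$ and $r\ge3$, there is $k\le10rl$ with*
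$$c^\circ(k,l)\ge(10rl)^{-3}\big(r^3\min\{h(r),l\}/C\big)^l.$$

### 4.3. Cutting and pasting

**Lemma 4.4.** *Let $\mathcal A$ have exponent $\theta$. Let $1\le k\le n$, $1\le l\le2n$ and $r=\lceil k/l\rceil+2$, and let $J$ be an integer with*
$$\Lambda r^\theta(\log n)^{1/\varepsilon}+\log^2n\le J\le l.$$
*Then there are integers $x\in[J/24,J)$ and $k'\le k+J$ such that*
$$c(k,l)\le(C\Lambda r^{3+\theta})^x\,c(k',l-x).$$

**Lemma 4.5.** *Let $(k,l,N)$ be a state with $k\ge3$ and $N\ge s$. Let $j\ge1$ and $r\ge100$ be integers with $r(k+rj)\le s$. Then*
$$W(k,l,N)\preceq\Big(\frac{C(\kappa+j)}{r^3\min\{h(r),j\}}\Big)^jZ.$$

## 5. Internal structure

Suppose that $\mathcal A$ has exponent $\theta$ and that $s>0$. Put $\gamma=(3+\theta)/2$. Let $l_0>\max\{0,m-n\}$ be the unique solution of
$$n-m+l_0=(s/l_0)^\gamma.$$
Call the common value $\kappa_0$, and put $L=\sqrt{s/l_0}$. Thus $\kappa_0=L^{3+\theta}$.

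**Theorem 5.1.** *Let $\mathcal A$ have exponent $\theta$. There is a constant $C$ such that the following holds for every sufficiently large constant $a$. If*
$$s\gg\Lambda^a\max\{s_*,n^{2/3}\log^2n\}\qquad\text{and}\qquad m\le n+n/(\Lambda\log n)^a,\tag{5.1}$$
*then with probability $1-n^{-\omega(1)}$, each of $l/l_0$, $\kappa/\kappa_0$ and $kL/s$ lies between $\Lambda^{-C}$ and $\Lambda^C$.*

The next lemma passes from the core to the components. It holds for every flexible class.

**Lemma 5.2.** *Let $s\to\infty$ and $\Delta=\Delta(n)=o(s)$. Suppose that outside a negligible set of states we have $k\ge3$, $k+l=o(s)$ and*
$$\frac{(k+l)\kappa}{s}+\Big(\kappa^{2/3}+\frac{s^2}{k^2}\Big)\log^2n\le\Delta.$$
*Then $|H_1|=n-2\kappa+O_p(\Delta)$ and $|H_2|=O_p(\Delta)$.*

## 6. Proofs of main results

### 6.1. Proof of Theorem 5.1

We first derive from (5.1) that
$$L\ge(\Lambda\log n)^{a/3},\qquad l_0\ge\Lambda^a(L^\theta+\log^2n),\qquad sL/n\ge\Lambda^{a/3}.\tag{6.1}$$

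Suppose the first inequality fails. Then $\kappa_0=n^{o(1)}$, while $l_0=s/L^2\ge n^{2/3-o(1)}$. Hence $m-n=l_0-\kappa_0\ge l_0/2$. This gives $s\ge n/2$ and $m-n\ge n/(4L^2)$, contradicting (5.1).

It follows that $l_0=o(s)$, $\kappa_0\le n$ and $L\le n^{1/(3+\theta)}=n/s_*$. Therefore $l_0/L^\theta=s/L^{2+\theta}\ge s/s_*$ and $l_0\ge s/n^{2/3}$, which gives the second inequality. The third follows from the first if $m\ge0.9n$. Otherwise $\kappa_0\ge n/10$, so $sL/n\ge s/(3s_*)$.

The constants below do not depend on $a$, which we choose last.

**Step 1: rough upper bounds.** Let $l_1=\lceil l_0\rceil$ and $\kappa_1=n-m+l_1=\lceil\kappa_0\rceil$. Apply Lemma 4.3 with excess $l_1$ and $r=\lceil L\rceil$, and take $N=N_{l_1}\ge s$. The resulting $k$ is at most $40s/L$, so $\pi(k,N)\ge e^{-Cl_0}$. Hence
$$Z\succeq\frac{(\kappa_0/\Lambda^C)^{l_1}}{2^{\kappa_1}\kappa_1!}.$$

Now take any state with $l\ge1$. Use Lemma 4.2 with $r=\lceil k/l\rceil+2$, the bound (2.1), and the inequality $(1+k/l)^2\le(1+N/l)(1+k^2/(Nl))$. These give
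$$c(k,l)\pi(k,N)\le\big(\Lambda^C(1+N/l)^\gamma\big)^le^{-k^2/(8N)}.$$
Also $\kappa_1!/\kappa!\le\kappa_1^{\kappa_1-\kappa}$ and $\kappa_1-\kappa=l_1-l$. Thus
$$\frac WZ\preceq\Lambda^{Cl_0}\Big(\frac{\Lambda^C}{L^2}+\frac{\Lambda^CNl_0}{sl}\Big)^{\gamma l}e^{-k^2/(8N)}\,\mathbb P[S_\kappa=n-N].$$
Here $\Lambda^C/L^2\le1/e$, and $2\kappa-(n-N)\ge N-2s$. By Lemma 3.1(i),
$$\frac WZ\preceq\exp\Big(\Lambda^Cl_0\Big(1+\frac Ns\Big)-l-\frac{k^2}{8N}-\frac{(N-2s)_+^3}{54n^2}\Big).\tag{6.2}$$
This also holds for $l=0$, because $c(k,0)\le1$.

By (6.1), $s^3/n^2=l_0(sL/n)^2\ge\Lambda^{2a/3}l_0$. So the last term of (6.2) outweighs the first when $N\ge3s$. Since $l_0\ge\log^2n$, outside a negligible set we have
$$N\le3s,\qquad l\le\Lambda^Cl_0,\qquad k\le\Lambda^Cs/L.\tag{6.3}$$
In particular $k+l=o(s)$. By (3.3), we may assume from now on that (6.3) holds and that $N\ge s$.

**Step 2: the order of the core in terms of the excess.** Let $l\ge1$, and put $\rho=\sqrt{s/l}\ge L/\Lambda^C$. Lemma 4.3 with $r=\lceil\rho\rceil$ gives $k_1\le20\rho l\le N$ with
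$$c(k_1,l)\pi(k_1,N)\succeq\big(\rho^3\min\{\rho^\theta,l\}/\Lambda^C\big)^l.$$
Put $x=(k+3l)/(\rho l)$, so that $\lceil k/l\rceil+2\le x\rho$. We compare $(k,l,N)$ with $(k_1,l,N)$, using both bounds of Lemma 4.2, and obtain
$$W/Z\preceq\big(\Lambda^Cx^3(1+x)^\theta\big)^le^{-k^2/(12s)}.$$
For $l=0$, comparison with $(3,0,N)$ gives $W/Z\preceq e^{-k^2/(12s)}$. Now $k^2/s=l(x-3/\rho)^2$, and $\rho$ is large by (6.1). Hence, outside a negligible set,
$$k\le\Lambda^C\sqrt{s(l+\log^2n)},\qquad\text{and}\qquad k\ge\Lambda^{-C}\sqrt{sl}\quad\text{if }l\ge\log^2n.\tag{6.4}$$

**Step 3: lower bounds by pasting.** Let $D$ be a sufficiently large fixed power of $\Lambda$.

Suppose that $l\le l_0/D$. Put $j=\lfloor l_0/D\rfloor$, which is at least $L^\theta+\log^2n$. By (6.4), $k\le\Lambda^C\sqrt{sj}$. So we can choose an integer $r$ with
$$r(k+rj)\le s,\qquad r\ge\sqrt{s/j}\,/\Lambda^C\ge L\sqrt D/\Lambda^C\ge L.$$
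Then $r^3\min\{h(r),j\}\ge\kappa_0D^{3/2}/\Lambda^C$, whereas $\kappa+j\le\kappa_0$. Lemma 4.5 gives $W\preceq2^{-j}Z$, so these states are negligible.

Suppose next that $\kappa\le\kappa_0/D$. Put $j=\lfloor\min\{l_0,\kappa_0/D\}\rfloor$, which is again at least $L^\theta+\log^2n$. By (6.3), we can choose $r\ge L/\Lambda^C$ with $r(k+rj)\le s$. Then $r^3\min\{h(r),j\}\ge\kappa_0/\Lambda^C$, whereas $\kappa+j\le2\kappa_0/D$. Again $W\preceq2^{-j}Z$.

We may therefore assume $l\ge l_0/D$ and $\kappa\ge\kappa_0/D$. By (6.4), also $k\ge s/(\Lambda^CL)$.

**Step 4: the upper bound on $\kappa$ by cutting.** If $\kappa_0\ge l_0/(2D)$, then $\kappa\le\kappa_0+l\le\Lambda^C\kappa_0$ by (6.3).

Otherwise $J=\lceil\kappa_0\rceil$ is at most $l$. We have $r=\lceil k/l\rceil+2\le\Lambda^CL$, so Lemma 4.4 applies by (6.1). Take $x$ and $k'$ from that lemma. Since $k+J=o(s)$, we have $\pi(k',N)\ge2^{-J}\pi(k,N)$. If $\kappa\ge2J$, then Lemma 3.1(ii) gives $f(n-N,\kappa-x)\ge(\kappa/2)^xf(n-N,\kappa)$. Hence
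$$W(k,l,N)\le(\Lambda^C\kappa_0/\kappa)^x\,W(k',l-x,N).$$
As $x\ge J/24\ge\log^2n$, the states with $\kappa\ge2\Lambda^C\kappa_0$ are negligible. ∎

### 6.2. Proof of Theorem 1.6

Take $a$ large and $\Xi=\Lambda^a$.

**Parts (ii) and (iii).** We have $L^2\le\kappa_0^{2/3}$. By Theorem 5.1, the inequality in Lemma 5.2 therefore holds with
$$\Delta=\Lambda^C\big(\kappa_0/L+\kappa_0^{2/3}\log^2n\big).$$
Since $\kappa_0/L\le s_*$ and $\kappa_0\le n$, (5.1) gives $\Delta=o(s)$. By (6.1) and Theorem 5.1, whp also $\Delta=o(\kappa)$. Thus whp
$$|H_1|=2s-2l+o(s)=(2+o(1))s,\qquad n-|H_1|=(2+o(1))\kappa.$$

It remains to estimate $l_0$ and $\kappa_0$. Note that $w=n^{\gamma/(\gamma+1)}$ and $\kappa_0l_0^\gamma=s^\gamma$. So $\min\{l_0,\kappa_0\}\le w$, and $\max\{l_0,\kappa_0\}=\Omega(w)$ if $m\ge0.9n$. Since $\kappa_0-l_0=n-m$, it follows that
$$\max\{l_0,\kappa_0\}=\Theta(|n-m|+w).$$
The maximum is $\kappa_0$ for $m\le n$ and $l_0$ for $m\ge n$. The other parameter is determined by $\kappa_0l_0^\gamma=s^\gamma$, and the stated formulas follow.

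**Part (i).** We have $(n/s)^\theta n^2/s^3=(s_*/s)^{3+\theta}\gg\Lambda$. By Lemma 4.1(i), there is an integer $r$ with $3\le r=o(n/s)$ and $h(r)\gg s^3/n^2$. We claim that
$$\mathbb P[G(n,m)\in\mathcal A]\ge\exp(-o(s^3/n^2)).\tag{6.5}$$
Since $A(n,m)$ is $G(n,m)$ conditioned to lie in $\mathcal A$, part (i) then follows from Theorem 2.1(ii).

Let $\Gamma$ be the core of $G(n,m)$ without its cycle components. Then $G(n,m)\in\mathcal A$ if and only if $\Gamma\in\mathcal A$. Condition on the order $k$ and the excess $l$ of $\Gamma$. It is then uniform among all cores with these parameters and no cycle components. By Theorem 2.1(i), we may assume $l=\Theta(s^3/n^2)$ and $k=\Theta(s^2/n)$. Thus $rl=o(k)$ and $2l\le h(r)$.

Suppressing the vertices of degree two in $\Gamma$ gives its *kernel*, which has $2l-d$ vertices and $3l-d$ edges for some $d\ge0$. By the configuration model, the number of such kernels, weighted by the usual compensation factor [12, Section 3.1] and divided by $(2l-d)!$, is
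$$K_d=\frac{(6l-2d-1)!!}{(2l-d)!}\,[z^{6l-2d}]\Big(\sum_{i\ge3}\frac{z^i}{i!}\Big)^{2l-d}.$$
The inner series is coefficientwise at most $z^3e^z/6$, so $K_d\le K_0(12l)^d/d!$. Choosing the path lengths, we see that the number of possible $\Gamma$ on $[k]$ is at most
$$k!\sum_dK_d\binom{k+l-1}{3l-d-1}\le k!\,K_0\binom{k+l-1}{3l-1}\exp\Big(\frac{36l^2}{k-2l}\Big).$$
Those with a cubic kernel and all path lengths at least $r$ lie in $\mathcal A$. Their number is
$$k!\,K_0\binom{k+l-1-3l(r-1)}{3l-1}\ge k!\,K_0\binom{k+l-1}{3l-1}\Big(1-\frac{3lr}{k-2l}\Big)^{3l}.$$
The ratio of the two bounds is $e^{-o(l)}$, which proves (6.5). ∎

### 6.3. Proof of Theorem 1.4

Clearly (b) implies (c).

**(a) implies (b).** Here $s=\Theta(n)$ and $m\le n$. The state $(3,0,2s)$ shows that
$$Z\succeq\frac{2^{-(n-m)}}{(n-m)!},\qquad\text{and so}\qquad|\mathcal A(n,m)|\ge e^{-O(n)}n^m.\tag{6.6}$$

Fix $\delta>0$. The probability that $G(n,M)\in\mathcal A$ is non-increasing in $M$. Hence (a) gives $|\mathcal A(n,M)|\le e^{-\omega(n)}n^M$, uniformly for $(1+\delta/2)n\le M\le2n$.

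Consider the graphs in $\mathcal A(n,m)$ with $l\ge\delta n$ and exactly $i$ components. Each can be made connected by adding $i-1$ edges, in at least $n^{i-2}$ ways. The result lies in $\mathcal A(n,M)$ with $M=m+i-1$, and $M$ is in the above range because $i\ge\kappa$. Each result arises at most $2^M$ times. So there are at most $e^{-\omega(n)}n^m$ such graphs. By (6.6), we have $l=o(n)$ outside a negligible set.

Lemma 4.2, (6.6) and $(n-m)!/\kappa!\le1/l!$ give
$$W/Z\preceq(Cn/l)^{3l}e^{-k^2/(4n)},$$
where the first factor is $1$ for $l=0$. Hence also $k=o(n)$ outside a negligible set.

Finally, use (3.3) and Lemma 4.5 with $r=\lfloor n^{0.39}\rfloor$ and $j=\lfloor n^{0.2}\rfloor$. They show that the states with $k\le n^{0.55}$ are negligible. Lemma 5.2 now applies with some $\Delta=o(n)$, and gives $|H_1|=2s+o(n)$ whp.

**(c) implies (a).** Suppose that (a) fails. Then there are $\mu\in(1,2]$ and infinitely many $\nu$ such that $|\mathcal A(\nu,M)|\ge e^{-O(\nu)}\nu^M$, where $M=\lfloor\mu\nu\rfloor$. By (3.1) and (3.2), there are $k$ and $l$ with $l\ge M-\nu$, $k+l\le2\nu$ and
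$$c(k,l)\ge e^{-O(\nu)}\nu^{M-\nu}(l-M+\nu)!\ge e^{-O(\nu)}\,l!.$$

Let $r$ be a large constant. The constants in $O(\nu)$ below do not depend on $r$. Replace each edge of one of these cores by a path of length at most $r$, which can be done in $r^{k+l}$ ways. The result has some order $k'\le2r\nu$. In it, the set of original vertices has at most $\binom{k'}k\le r^ke^{2\nu}$ possibilities. So for some $k'\le2r\nu$,
$$c(k',l)\ge r^le^{-O(\nu)}\,l!.$$

Now take $n=m=r^2\nu$, so that $\kappa$ equals the excess. By (2.1), $\pi(k',n-2l)\ge e^{-8\nu}$. Therefore, for $r$ large enough,
$$Z\ge W(k',l,n-2l)\ge r^le^{-O(\nu)}\ge e^{2\nu}.$$
By Lemma 4.2, a state of excess $l'\le\delta n$ has weight at most $(Cn/l')^{3l'}\le e^\nu$, if $\delta=\delta(r)>0$ is small. Along this sequence of $n$, whp $A(n,n)$ thus has more than $\delta n$ components. This contradicts (c). ∎

### 6.4. Proof of Theorem 1.7

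**Minor-closed classes.** The underlying simple graph of $K$ is a minor of $K^{(r)}$. If $K^{(r)}\in\mathcal A$, then $K$ has treewidth $O(\sqrt j)$ by [1]. As $h\ge1$, the class is tight with $\theta=0$.

For the other classes put $\delta=\theta/(1+\theta)$. Suppose that every graph of order $\nu$ in $\mathcal A$ has treewidth $O(\nu^\delta)$. Then $K^{(r)}\in\mathcal A$ implies that $K$ has treewidth $O((rj)^\delta)$. This is the bound in Definition 1.5 with $\varepsilon=1-\delta$. In each case it remains to check flexibility and $h(r)=\Omega(r^\theta)$.

**$q$-planar graphs.** These have treewidth $O(\sqrt\nu)$ [5]. The class is flexible, since any vertex can be placed on the outer face of a drawing. A subcubic multigraph of order $t$ can be drawn with $O(t)$ crossings per edge. Subdividing between consecutive crossings shows that $h(r)=\Omega(r)$.

**Ball packings.** The separator theorem of [18] gives treewidth $O(\nu^{1-1/d})$. To subdivide an edge, insert a tiny ball near the point of contact.

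To add a bridge $uv$ between two packings, place tiny auxiliary balls $B$ and $B'$ that touch only the balls of $u$ and of $v$, respectively. Apply to the second packing a Möbius map that sends the exterior of $B'$ to the interior of $B$ and matches the two contact points. Then discard the auxiliary balls. The remaining conditions for flexibility are immediate.

The class contains all finite subgraphs of $\mathbb Z^d$. It suffices to find there a subdivision of any subcubic multigraph $K$ of order $t$, with paths of length $O(t^{1/(d-1)})$. Take $R=O(t^{1/(d-1)})$ divisible by $6$ with $R^{d-1}\ge3t$. In horizontal layers, place terminals indexed by $[R]^{d-1}$ at spacing $3$.

By König's edge-colouring theorem, a permutation of $X\times Y$ is a product of three permutations that change only the $X$-, $Y$- and $X$-coordinate, respectively. So every permutation of the terminals is a product of $2d-3$ permutations, each acting within parallel lines.

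Each factor is realised by disjoint paths in a slab of height $R+1$, as follows. The $i$-th path of a line rises to height $i$, steps sideways once, and moves parallel to the line to its target. It then steps sideways again, rises to height $R+1$, and takes two steps back.

Below the bottom layer, join triples of consecutive terminals to form the vertices of $K$. Above the top layer, join pairs of consecutive terminals to form its edges. Route a permutation that sends each half-edge from its vertex to its edge. This gives the required subdivision.

**Arbitrary $\theta>0$.** Take all graphs in which every subgraph, of order $\nu$ say, has treewidth at most $2+\nu^\delta$. This class is flexible, because subdivisions, disjoint unions and bridges do not raise the treewidth above the maximum of $2$ and its previous value.

Let $K$ have order $t\le(r-1)^\theta$. A subgraph of $K^{(r)}$ of order $\nu$ contains at most $\nu/(r-1)$ of the subdivided edges entirely. Its treewidth is therefore at most
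$$2+\min\Big\{t,\frac{\nu}{r-1}\Big\}\le2+t^{1-\delta}\Big(\frac\nu{r-1}\Big)^\delta\le2+\nu^\delta.$$
Thus $h(r)\ge\lfloor(r-1)^\theta\rfloor$. ∎

## 7. Proofs of auxiliary results

### 7.1. Proof of Lemma 3.1

We have $\mathbb P[X_1=x]\sim\sqrt{2/\pi}\,x^{-5/2}$. The first bound in (i) is therefore Gnedenko's local limit theorem for a stable law of index $3/2$, whose density at $0$ is positive.

For the second bound we may assume $0<y\le\kappa$. Put $\eta=y/(3\kappa)$ and $\lambda=-\log(1-\eta)-\eta\ge\eta^2/2$. Unrooted trees have exponential generating function $U=T-T^2/2$, where $T=ze^T$. As $T(e^{-1-\lambda})=1-\eta$, we get $\mathbb Ee^{-\lambda X_1}=1-\eta^2$. By Markov's inequality,
$$\log\mathbb P[S_\kappa\le2\kappa-y]\le\kappa\Big(\log\frac{1+\eta}{1-\eta}-2\eta\Big)-\lambda y\le\kappa\eta^3-\frac{\eta^2y}2=-\frac{y^3}{54\kappa^2}.$$

For (ii), a forest with $\kappa$ trees has at least $(\kappa-1)(u-\kappa+1)$ pairs of vertices in different trees. A forest with $\kappa-1$ trees has $u-\kappa+1$ edges. Double counting gives the claim.

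For (iii), use $f(u,\kappa)=e^{-u}[z^u]U^\kappa/\kappa!$ and $[z^{u+j}]U^{\kappa+j}\ge[z^u]U^\kappa$. ∎

### 7.2. Proof of Lemma 4.1

Part (i) holds for a suitable $\Lambda$ by definition. A multigraph of treewidth $\tau$ has a balanced separator of size at most $\tau+1$, which settles the tight case. For the general case we prove (ii) with $\varepsilon=1$.

Delete isolated vertices, so that $K$ has at most $2j\le2n^2$ vertices. Put
$$R=\lceil2\log^2n\rceil,\qquad\rho=\lceil4R\log(2n^2)\rceil+1,\qquad r'=21\rho r.$$
Choose a subcubic multigraph $K_0$ of order $h(r')+1$ with $K_0^{(r')}\notin\mathcal A$. Let $F=K_0^{(3)}$, a simple subcubic graph of order at most $4(h(r')+1)$.

We maintain a vertex set $S$ and a minor model in $K-S$ of an induced subgraph of $F$, with branch sets of size at most $3\rho+1$. Both start empty. After deleting $S$ and the branch sets, call a component *heavy* if it is incident with more than $j/2$ edges of $K$. There is at most one heavy component. While one exists, call it $D$ and perform the first applicable step below.

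1. If a branch set has no neighbour in $D$, remove it from the model. This leaves $D$ unchanged.
2. If $D$ has diameter at most $\rho$, take a vertex of $F$ that is not in the model. At most three shortest paths from one vertex of $D$ form a branch set adjacent to the branch sets of all its modelled neighbours. Add it to the model.
3. Otherwise take breadth-first layers $V_0,\dots,V_p$ of $D$ with $p>\rho$. Add to $S$ a layer $V_i$ with $0<i<p$ and $R|V_i|\le\min\{|V_{<i}|,|V_{>i}|\}$.

The layer in step 3 exists. Indeed, each of the inequalities $|V_{\le i}|>(1+1/R)|V_{<i}|$ and $|V_{\ge i}|>(1+1/R)|V_{>i}|$ holds for at most $2R\log(2n^2)$ indices.

The model never covers all of $F$. If it did, then, as $F$ is subcubic, $K$ would contain a subdivision of $F$ with paths of length at most $7\rho$. So $K^{(r)}$ would contain a subdivision of $K_0$ with paths of length at most $r'$. This would imply $K_0^{(r')}\in\mathcal A$.

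Steps 2 and 3 shrink the heavy component, so the procedure ends. In step 3, at least $R|V_i|$ vertices leave the heavy component for good. Hence $|S|\le2j/R\le j/\log^2n$.

At the end, $S$ and the branch sets form a balanced separator. The branch sets have at most $4(h(r')+1)(3\rho+1)$ vertices in total. This is at most $n^{o(1)}r^\theta$, uniformly for $r\le n^2$. ∎

### 7.3. Proof of Lemma 4.2

**Segments.** Let $\Gamma\in\mathcal A$ be a core of order at most $k$ and excess $l$, and set aside its cycle components. Its vertices of degree at least three divide it into at most $3l$ paths, possibly closed. Cut each path into segments of length $r$ and at most one shorter segment.

The segments are the edges of a multigraph $K$ with $K^{(r)}\in\mathcal A$. It has $j$ edges and $j-l$ vertices, where
$$l<j\le3l+(k+l)/r\le4l.$$
Orient its edges arbitrarily. Given an order of the edges, list the half-edges at each vertex in this order, and call consecutive pairs *links*. There are $j+l$ links, and they determine $K$.

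**A good order.** Suppose that $\mathcal A$ has exponent $\theta$, and put $\Phi=\Lambda r^\theta$. Let $F$ be a set of $y\ge2$ edges, and take a separator from Lemma 4.1 for the multigraph they form. Group together the edges incident with each remaining component, and treat the other edges individually. Each group has at most $y/2$ edges. So $F$ splits into two sets, each of size between $y/3$ and $2y/3$, that share at most
$$\sigma(y)=y(\Phi/y)^\varepsilon+y/\log^2n$$
vertices.

Split $E(K)$ recursively in this way, and order the edges so that every set in the recursion is an interval. The splitting of $F$ then cuts at most one link at each shared vertex, and hence at most $\sigma(|F|)$ links. The sets with sizes in $((3/2)^ix,(3/2)^{i+1}x]$ are pairwise disjoint. Summing over $i$, we see that the splittings of all sets with more than $x$ edges together cut at most
$$Cj\big((\Phi/x)^\varepsilon+1/\log n\big)\tag{7.1}$$
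links.

**Encoding.** For the first bound of the lemma, use any order and $B=l$. For the second, use the good order and $B=\min\{\lfloor\Phi\rfloor,l\}$. Divide the order into consecutive blocks with sizes in $[B,2B)$, in a way that depends only on $j$ and $B$. The *span* of a link is the difference between the indices of its two blocks. We claim that
$$\sum_{\text{links}}\log(1+\text{span})\le Cj.\tag{7.2}$$
If $B=l$, there are at most four blocks and this is clear. Otherwise, a link of span more than $2^i$ is cut by the splitting of a set with more than $2^iB$ edges. Summing (7.1) over $0\le i\le\log_2j$ gives (7.2).

Now permute the edges arbitrarily within the blocks, keeping the links. There are at least $(B/e)^j$ such permutations. For each one, record as a *code* the sequence of segment lengths and the positions of the links.

A code determines $\Gamma$, without its cycle components, up to isomorphism. Two permutations with the same code differ by an automorphism. So a core $\Gamma$ without cycle components has at least $(B/e)^j/|\mathrm{Aut}\,\Gamma|$ codes.

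For given $j$, a code is specified by the following data.

- The segment lengths: at most $2^jr^{3l}$ choices.
- The half-edges at which a link starts: at most $4^j$ choices.
- The spans: at most $e^{2Cj}\big(\sum_{d\ge0}(1+d)^{-2}\big)^{2j}$ choices, by (7.2).
- The end of each link within its block: at most $(4B)^{j+l}$ choices.

Dividing by $(B/e)^j$ and summing over $j\le4l$, we obtain
$$\sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\le(Cr^3B)^l.$$
The sum runs over all types of cores in $\mathcal A$ with order at most $k$, excess $l$ and no cycle components. Since $c(i,0)\le1$ for all $i$, restoring the cycle components gives the same bound for $c(k,l)$. ∎

### 7.4. Proof of Lemma 4.3

Let $t=\max\{1,\min\{\lfloor h(r)/2\rfloor,l\}\}$. Divide a path with $2l+2$ vertices into consecutive blocks of even orders $2i$, with $t/3\le i\le t$. Add a perfect matching inside each block, allowing parallel edges. A block of order $2i$ has $(2i-1)!!\ge(i/e)^i$ matchings, so there are at least $(t/C)^l$ choices in total. Replace each of the $3l+2$ edges by a path with length in $[r,2r)$.

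Every subdivided block is either a cycle or lies in $\mathcal A$ by the definition of $h(r)$. The blocks are joined by paths of bridges. So the result is a connected core in $\mathcal A$, with excess $l$ and order $k\le10rl$.

The graph together with the oriented image of the original path has no non-trivial automorphism, and it determines all choices made. A given graph contains at most $k^22^{2l+1}$ such oriented paths. Hence
$$\sum_{k\le10rl}c^\circ(k,l)\ge(10rl)^{-2}(r^3t/C)^l.$$
As $t\ge\min\{h(r),l\}/3$, the lemma follows. ∎

### 7.5. Proof of Lemma 4.4

Let $\Gamma$ be a core counted by $c(k,l)$. Take the multigraph $K$ and the recursive splitting from Section 7.3. The maximal sets in the recursion with at most $J$ edges partition $E(K)$. Each has more than $J/3$ edges, so there are at most $12l/J$ of them.

For such a set $F$, let $x(F)=|F|-|V(F)|$, and let $\beta(F)$ be the number of vertices it shares with the other sets. A vertex in $p\ge2$ of the sets has $p-1$ links between different sets. So (7.1) gives a constant $C_1$ with
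$$\sum_F\beta(F)\le\frac{C_1l}{\log n}.$$
Also $\sum_Fx(F)\ge l-\sum_F\beta(F)$. Therefore
$$\sum_F\Big(x(F)-\frac{\beta(F)\log n}{4C_1}\Big)\ge\frac l2.$$
By averaging, for some $F$ the values $x=x(F)$ and $\beta=\beta(F)$ satisfy
$$J/24\le x<J,\qquad\beta\le4C_1J/\log n.$$

Let $P$ be the union of the segments in $F$, and let $p$ be its order. Let $Q$ be the subgraph formed by all other edges of $\Gamma$. Then $P$ and $Q$ share $\beta$ vertices. In each of them, attach a new triangle by a bridge to every shared vertex. This produces cores $P^+,Q^+\in\mathcal A$. Their orders are $p+3\beta$ and $k'=k-p+4\beta\le k+J$, and their excesses are $x+\beta$ and $l-x$.

We recover $\Gamma$ from $P^+$, $Q^+$ and the distribution of the labels. So the cores with given $(x,\beta,p)$ contribute to $c(k,l)$ at most
$$\frac{(p+3\beta)!\,k'!}{\beta!\,(p-\beta)!\,(k-p)!}\,c(p+3\beta,x+\beta)\,c(k',l-x).$$
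The fraction is at most $(10n)^{8\beta}\le C^x$. As $P^+$ has at most $2rJ\le48rx$ edges, Lemma 4.2 with $48r$ in place of $r$ gives
$$c(p+3\beta,x+\beta)\le(C\Lambda r^{3+\theta})^xn^{C\beta}\le(C\Lambda r^{3+\theta})^x.$$
Finally, there are at most $n^C\le C^J$ triples $(x,\beta,p)$. Taking the largest contribution proves the lemma. ∎

### 7.6. Proof of Lemma 4.5

Apply Lemma 4.3 with excess $j$ to obtain $k'\le10rj$. Add a connected core of order $k'$ and excess $j$ as a new component. There are at most $n$ ways to identify the new component afterwards, so
$$c(k+k',l+j)\succeq c(k,l)\big(r^3\min\{h(r),j\}/C\big)^j.$$
The assumptions give $k+k'\le s/10$, $j\le s/10^4$ and $k'(k+k')\le100js$. Together with (2.2), this yields
$$\pi(k+k',N-j)\ge e^{-Cj}\pi(k,N).$$
By Lemma 3.1(iii), $f(n-N+j,\kappa+j)\ge(e(\kappa+j))^{-j}f(n-N,\kappa)$. Multiply these three inequalities and use $W(k+k',l+j,N-j)\le Z$. ∎

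### 7.7. Proof of Lemma 5.2

**The cyclic part and the trees.** Fix $k$ and $l$ as in the hypothesis. If $\kappa=0$, then $N=N_l=n$ and there are no trees. Otherwise put
$$\eta=k/N_l,\qquad\Delta'=\eta\kappa+(\kappa^{2/3}+\eta^{-2})\log^2n\le C\Delta.$$
By (2.2) and Lemma 3.1(i),
$$\frac{W(k,l,N_l+z)}{W(k,l,N_l)}\preceq
\begin{cases}\exp(-\eta^2|z|/4)&\text{if }z\le0,\\[2pt] \exp\big(\eta^2z-z^3/(54\kappa^2)\big)&\text{if }z\ge0.\end{cases}$$
So the states with $|z|>11\Delta'$ are negligible.

Suppose that $|z|\le11\Delta'$ and that some tree has order at least $25\Delta'$. Then the other $\kappa-1$ trees have at most $2(\kappa-1)-12\Delta'$ vertices in total. Relative to $W(k,l,N_l)$, the weight of such graphs is
$$\preceq\exp\Big(11\eta^2\Delta'-\frac{(12\Delta')^3}{54\kappa^2}\Big)\le\exp(-\Delta'^3/\kappa^2)=n^{-\omega(1)}.$$
Thus, with probability $1-n^{-\omega(1)}$, we have $N=N_l+O(\Delta)=(2+o(1))s$ and all trees have order $O(\Delta)$.

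**Leaves.** Call a graph *good* if $N\ge s$ and its cyclic part has at least $N/4$ leaves. Given the core and the vertex set of the cyclic part, the attached rooted forest is uniform. Its Prüfer code is uniform in $[N]^{N-k-1}\times[k]$, and the leaves are the non-root vertices missing from the code. Since $k=o(N)$, Chebyshev's inequality shows that there are $(1/e+o(1))N$ leaves whp. So whp the graph is good.

**Switching.** Let $Y$ be the number of vertices of the cyclic part outside its largest component. At least $YN/2$ pairs of vertices lie in different components of the cyclic part. In a good graph, join such a pair by an edge, and delete the edge at some other leaf of the cyclic part. This can be done in at least $YN^2/10$ ways, and the result lies in $\mathcal A(n,m)$.

The new edge belongs to the core of the resulting graph. To reverse the operation, we choose a core edge, an isolated vertex, and its former neighbour in the cyclic part. Double counting gives
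$$\mathbb E\big[YN^2\mathbf 1_{\text{good}}\big]\le10\,\mathbb E\big[(k+l)\kappa N\big]=O(\Delta s^2).$$
Hence $Y=O_p(\Delta)$. The largest component of the cyclic part therefore has $N_l+O_p(\Delta)$ vertices, and every other component has $O_p(\Delta)$ vertices. Since $\Delta=o(s)$ and $N_l=n-2\kappa$, the lemma follows. ∎

## 8. Discussion and open problems

Graphs of fixed positive genus are not closed under disjoint unions. However, the proof of Theorem 1.6(ii) and (iii) only ever adds trees, cycles and the cores of Lemma 4.3. For $\theta=0$ these cores can be taken to be chains of cycles. So the proof also applies to every fixed surface, with $\theta=0$ and constant $\Xi$. At the two ends, its range of $m$ is smaller than that of [12] by logarithmic factors.

For tight classes with $\theta>0$, we have located the new transition at $s=\Theta(s_*)$, but we have not described its interior.

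**Question 8.1.** *For random 1-planar graphs with $s\sim\lambda n^{3/4}$, does $|H_1|/s$ converge in probability to a function of $\lambda$? If so, is this function continuous?*

Theorem 1.6 does not cover flexible classes whose profile oscillates between different powers of $r$ or grows faster than every power. The balance in Section 1.3 still makes a prediction for many of them.

**Question 8.2.** *For which profiles is the last critical window of order about $n/L^2$, where $L^5h(L)\approx n$?*

Closure under subdivision is used in the proof that (c) implies (a) in Theorem 1.4.

**Question 8.3.** *Does Theorem 1.4 remain true if closure under subdivision is dropped from Definition 1.3?*
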